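# The FLEX equations on the Matsubara axis at half filling: a minimum principle and global convergence at any coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluctuation exchange (FLEX) equations of the half-filled Hubbard model on a finite square lattice, keeping all Matsubara frequencies. For every $U>0$ and $T>0$ we prove that the Luttinger–Ward grand potential is a Lyapunov function for linear mixing of the Green function. With a small enough mixing parameter, or with a simple step-halving rule, the iteration converges from every admissible starting point, and no iterate crosses the Stoner instability. The grand potential attains its global minimum at a solution. There are infinitely many Stoner-stable solutions, at least one for each allowed pattern of signs of $\mathrm{Im}\,G$ on the Fermi surface. Only one pattern is compatible with causality, and we give an explicit starting point that leads to it. The results hold with or without the particle-particle channel. They do not cover the doped model.

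PACS numbers: 71.10.Fd, 71.27.+a, 02.60.Cb

## I. Introduction

The parent compounds of the cuprates have a half-filled band and strong antiferromagnetic correlations. Their simplest description is the two-dimensional Hubbard model. The FLEX approximation [1] is a standard way to treat the momentum and frequency dependence of its fluctuations together, and it is conserving because it derives from a Luttinger–Ward functional [2].

The FLEX interaction contains the Stoner denominator $1-U\chi$, and the bubble $\chi$ is built from the Green function that this interaction dresses. The equations are therefore singular as well as nonlinear. Near half filling and at low temperature, the free Green function can lie on the wrong side of the singularity.

Rodríguez-Núñez and Schafroth [3] solved the equations numerically on the Matsubara axis for $U/t=4$ and $T/t=0.03$. They reached a density per spin of $0.40$ by raising the chemical potential in small steps. Half-filled calculations [4] and much more efficient low-temperature algorithms [5] exist, but convergence remains a matter of experience. For the half-filled cubic lattice, Iskakov and Gull [6] report that ladder and FLEX iterations depend strongly on the starting point and can reach unphysical solutions. Half-filled FLEX is still discussed in terms of a finite-grid instability at low temperature [7]. Misleading convergence [8] and the stabilization of diagrammatic iterations [9] are active subjects.

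Rigorous results for $GW$-type equations [10,11] require weak coupling. Cancès, Kirsch and Perrin-Roussel [12] proved existence for dynamical mean-field theory with a second-order solver, using positivity of spectral measures. That route is not directly available for FLEX, because the subtraction of the doubly counted bubble leaves the spectral weight of the interaction without a fixed sign. We know of no existence or convergence theorem for FLEX that covers all couplings.

We prove both at half filling, where nesting makes the instability strongest. Our method uses a different positivity: particle-hole symmetry turns the bubble into a square in real space and imaginary time. This makes the FLEX functional $\Phi$ concave, and the usual mixing step then lowers the grand potential.

Several ideas come from elsewhere. Convergence through damping is known for Hartree–Fock theory [13], where the Łojasiewicz inequality has also been used [14]. Legendre transforms of $\Phi$ underlie self-energy functional theory [15], and convexity is central to the Luttinger–Ward theory of Euclidean fields [16]. Our sign sectors resemble the spin-flip solutions in the free-energy formulation of Eliashberg theory [17].

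Section II gives the equations and their real-space form. Section III states, proves and interprets the results. Section IV contains the conclusions.

## II. The model and the FLEX equations

On a periodic $L\times L$ lattice, with $L$ even and $N=L^2$, we take
$$
H=-t\sum_{\langle ll'\rangle\sigma}c^\dagger_{l\sigma}c_{l'\sigma}+U\sum_l\left(n_{l\uparrow}-\tfrac12\right)\left(n_{l\downarrow}-\tfrac12\right),\qquad t,U>0 .
$$
The dispersion $\varepsilon_{\mathbf k}=-2t(\cos k_x+\cos k_y)$ obeys $\varepsilon_{\mathbf k+\mathbf Q}=-\varepsilon_{\mathbf k}$, with $\mathbf Q=(\pi,\pi)$. The Hartree term vanishes. We write
$$
k=(\mathbf k,i\omega_n),\qquad \int_k=\frac TN\sum_{\mathbf k,n},\qquad a(k)=i\omega_n-\varepsilon_{\mathbf k},\qquad G_0=1/a ,
$$
and use $p,q$ for bosonic arguments. The FLEX equations of Ref. [3] are
$$
\chi(q)=-\int_kG(k+q)G(k),\qquad V=Uf(U\chi),\qquad \Sigma(k)=\int_qV(q)G(k-q), \tag{1}
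$$
$$
G=\Gamma(G):=\frac1{a-\Sigma[G]}, \tag{2}
$$
where
$$
f(x)=\frac32\frac{x}{1-x}+\frac12\frac{x}{1+x}-x=x+x^2+2x^3+x^4+2x^5+\cdots . \tag{3}
$$
We call $G$ *Stoner stable* if $U|\chi(q)|<1$ for all $q$.

Let $\mathcal H$ be the real Hilbert space of square-summable functions $u(k)$ that are invariant under the point group of the lattice and satisfy
$$
u(\mathbf k,-i\omega_n)=\overline{u(\mathbf k,i\omega_n)},\qquad u(\mathbf k+\mathbf Q,i\omega_n)=-\overline{u(\mathbf k,i\omega_n)} . \tag{4}
$$
The scalar product is $\langle u,w\rangle=\int_k\mathrm{Re}\,\bar uw$. This space contains $G_0$, and Eqs. (1) and (2) respect its symmetries. The second relation in (4) fixes the density per spin at $1/2$.

Put $y=(\mathbf x,\tau)$ and $\int dy=\sum_{\mathbf x}\int_0^{1/T}d\tau$, and let $\mathcal F$ be the Fourier transform from $y$ to momentum and frequency. We write $\|u\|_r$ for the $L^r(dy)$ norm and $[u]_r=(\int_k|u|^r)^{1/r}$. The Parseval and Hausdorff–Young relations give
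$$
\|u\|:=\|u\|_2=[u]_2,\qquad \|u\|_\infty\le[u]_1,\qquad [u]_\infty\le\|u\|_1,\qquad [u]_4\le\|u\|_{4/3}.
$$
Also $[u]_{r'}\le(N/T)^{1/r-1/r'}[u]_r$ for $r\le r'$.

We work in the affine space
$$
\mathcal G=\{G\in\mathcal H:\ [G-G_0]_1<\infty\},
$$
with the metric $[\,\cdot\,]_1$. Its elements are bounded functions of $y$, since $\|G_0\|_\infty\le1$.

By (4), each $u\in\mathcal H$ is real in $y$, is even in $\mathbf x$, and obeys $u(\mathbf x,-\tau)=-(-1)^{\mathbf x}u(\mathbf x,\tau)$, where $(-1)^{\mathbf x}=e^{i\mathbf Q\cdot\mathbf x}$. The product of two such functions is even in $\mathbf x$ and $\tau$, so its Fourier transform is real. In particular,
$$
\chi(y)=-G(y)G(-y)=(-1)^{\mathbf x}G(y)^2 .
$$
Define $X(p)=U\chi(p+\mathbf Q)=U\mathcal F(G^2)(p)$. Then
$$
|X(p)|\le X(0)=U\|G\|^2 . \tag{5}
$$
Stoner stability is thus the convex condition $U\|G\|^2<1$.

Write $f(x)=\sum_{j\ge1}f_jx^j$, and let $*$ denote convolution in $y$. The staggered interaction and self-energy are
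$$
v:=(-1)^{\mathbf x}V=U\sum_{j\ge1}f_j\,(UG^2)^{*j}\ \ge0,\qquad s:=(-1)^{\mathbf x}\Sigma=vG . \tag{6}
$$
In momentum space $s=-\overline{\Sigma}$, and therefore $\Gamma(G)=1/(a+\bar s)$.

The particle-particle channel has the same form. Its bubble is $G(y)^2$. Its ladder adds $-V_{pp}(y)G(-y)$ to $\Sigma$, with $V_{pp}=-UX^2/(1+X)$. Including it amounts to replacing (3) by
$$
f(x)=x+\frac{3x^3}{1-x^2}. \tag{7}
$$
We use only the following properties of $f$:
$$
f_j\ge0,\qquad f'\ge\tfrac14\ \text{ on }(-1,1),\qquad \phi(x):=\int_0^xf\to\infty\ \text{ as }x\to1 . \tag{8}
$$
For (7) they are immediate. For (3), the bound on $f'$ follows from $(1-x)^{-2}+(1+x)^{-2}\ge2$, which gives $f'\ge(1-x)^{-2}$.

The FLEX functional is $\Phi=-2K$, where $K(G)=\frac12\int_p\phi(X(p))$. The Luttinger–Ward grand potential per site, measured from its free value, is
$$
\Omega-\Omega_0=-2\int_k\big[\ln(1-G_0\Sigma)+\Sigma G\big]+\Phi=2E,
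$$
where $\Sigma=\Sigma[G]$ and
$$
E=J-\Lambda,\qquad J=\langle s,G\rangle-K(G),\qquad \Lambda=\int_k\ln|1+\bar s/a| . \tag{9}
$$
It is defined on the set of *admissible* Green functions
$$
\mathcal D=\{G\in\mathcal G:\ U\|G\|^2<1,\ \ a+\bar s\ne0\text{ for all }k\}.
$$

The Fermi surface consists of the lattice momenta with $k_x\pm k_y\equiv\pi \pmod{2\pi}$, and it contains $(\pi,0)$. There $\mathbf k+\mathbf Q$ is a point-group image of $\mathbf k$, so $a-\Sigma$ is purely imaginary by (4). Each $G\in\mathcal D$ therefore has a sign pattern
$$
\sigma(\mathbf k,n)=\mathrm{sgn}\,\mathrm{Im}(a-\Sigma),\qquad \mathbf k\text{ on the Fermi surface},\quad\omega_n>0 .
$$
We call a pattern *allowed* if it is point-group invariant and equals $-1$ only finitely often. Every $G\in\mathcal D$ has an allowed pattern, because $s$ is bounded.

The patterns divide $\mathcal D$ into sectors $\mathcal D_\sigma$. A solution with a nonnegative spectral function must lie in the sector $\mathcal D_+$, where all signs are positive.

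## III. Results and interpretation

The linear mixing iteration is
$$
G^{(j+1)}=(1-\alpha)G^{(j)}+\alpha\,\Gamma(G^{(j)}),\qquad 0<\alpha\le1 . \tag{10}
$$
Throughout, $U>0$, $T>0$ and the even integer $L$ are arbitrary, and $f$ is given by (3) or (7).

**Theorem 1.** *For every $G^{(0)}\in\mathcal D_\sigma$ there is $\alpha_0>0$ such that the following hold for each $\alpha\le\alpha_0$.*

1. *All iterates lie in $\mathcal D_\sigma$. In particular, they are Stoner stable.*
2. *$E(G^{(j)})$ does not increase.*
3. *$G^{(j)}$ converges in $\mathcal G$ to a solution $G_*\in\mathcal D_\sigma$ of the FLEX equations.*

*One need not know $\alpha_0$. Fix $c>0$ and start from any $\alpha\le1$. At each step, halve the current $\alpha$ until the new point lies in $\mathcal D_\sigma$ and satisfies*
$$
E(G^{(j+1)})\le E(G^{(j)})-c\,\|s^{(j+1)}-s^{(j)}\|^2 . \tag{11}
$$
*Then only finitely many halvings occur in total, and 1–3 hold.*

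**Theorem 2.** *For every allowed pattern $\sigma$, the sector $\mathcal D_\sigma$ is nonempty and $E$ attains its infimum over $\mathcal D_\sigma$ at a FLEX solution. The infimum over all of $\mathcal D$ is also attained at a solution. The sector $\mathcal D_+$ contains*
$$
G^{(0)}(k)=\big(i\omega_n+iU\,\mathrm{sgn}\,\omega_n-\varepsilon_{\mathbf k}\big)^{-1}. \tag{12}
$$

### A. Convexity

**Lemma 1.** *On the convex set $\{G\in\mathcal G:\ U\|G\|^2\le1-\delta,\ \|G\|_\infty\le A\}$, the gradient of $K$ is $s$. Its Hessian, as an operator on $\mathcal H$, obeys*
$$
0\le K''\le M:=3U^2A^2f'(1-\delta).
$$
*For two points $G$ and $G'=G+\Delta G$ of this set, with $\Delta s=s'-s$,*
$$
\|\Delta s\|\le M\|\Delta G\|,\qquad \|\Delta s\|^2\le M\langle\Delta s,\Delta G\rangle,\qquad J(G')-J(G)\le\langle\Delta s,G'\rangle . \tag{13}
$$

*Proof.* Along $G+\lambda u$ we have
$$
X_\lambda=X+2\lambda U\mathcal F(Gu)+\lambda^2U\mathcal F(u^2).
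$$
Since $\mathcal Fv=Uf(X)$, the first derivative of $K$ is $\int vGu\,dy=\langle s,u\rangle$. The second derivative is
$$
\langle u,K''u\rangle=2U^2\int_pf'(X)\,\big(\mathcal F(Gu)\big)^2+\int v\,u^2\,dy .
$$
Both terms are nonnegative, because $\mathcal F(Gu)$ is real, $f'>0$ and $v\ge0$.

As $f_j\ge0$, the first term is at most $2U^2A^2f'(1-\delta)\|u\|^2$. Young's inequality in (6) gives
$$
\|v\|_\infty\le U^2A^2\sum_jf_j(1-\delta)^{j-1}\le U^2A^2f'(1-\delta).
$$
This proves the upper bound.

Now $\Delta s=\bar K\Delta G$, where $\bar K$ is the average of $K''$ along the segment from $G$ to $G'$. The bounds $0\le\bar K\le M$ give the first two inequalities in (13). The third follows from $K(G')\ge K(G)+\langle s,\Delta G\rangle$. ∎

The series (6) converges in $L^\infty$, locally uniformly, and it does so for complex perturbations of $G$ as well. Hence $G\mapsto s\in\mathcal H$ is real analytic on the Stoner-stable part of $\mathcal G$. Since $[1/a]_2<\infty$, the set $\mathcal D$ is open, and $E:\mathcal D\to\mathbb R$ and $\Gamma:\mathcal D\to\mathcal G$ are real analytic.

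The gradient of $\Lambda$ with respect to $s$ is $\Gamma(G)$. With the residual $r(G)=G-\Gamma(G)$, we obtain
$$
dE(G)\,u=\langle K''u,\,r(G)\rangle,\qquad \Gamma'(G)\,u=-\Gamma(G)^2\,\overline{K''u}. \tag{14}
$$
So $-r$, the direction of the mixing step, does not increase $E$ to first order.

### B. Bounds below a given grand potential

**Lemma 2.** *$E$ is bounded below on $\mathcal D$, uniformly in $L$. For each $E_0$ there are $\delta,b,C_1>0$, depending only on $E_0,U,T,L$, such that every $G\in\mathcal D$ with $E(G)\le E_0$ satisfies*
$$
U\|G\|^2\le1-\delta,\qquad |a+\bar s|\ge b|a|,\qquad |\Gamma(G)-G_0|\le C_1/\omega_n^2 . \tag{15}
$$

*Proof.* Put $I=\langle s,G\rangle=\int_pXf(X)$. By (8) we have $0\le\phi(x)\le xf(x)$ and $xf(x)\ge x^2/4$. Therefore
$$
J\ge I/2,\qquad \|G\|_4^4=U^{-2}\int_pX^2\le4I/U^2 .
$$

Split $v=v_1+v_2$, where $\mathcal Fv_1$ is $\mathcal Fv$ restricted to those $p$ with $|X(p)|\le1/2$. On that set $f(X)^2\le c_0Xf(X)$, with $c_0=f'(1/2)$. On its complement $|f(X)|\le2Xf(X)$. Hence
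$$
\|v_1\|^2\le c_0U^2I,\qquad \|v_2\|_\infty\le2UI .
$$
Set $s_i=v_iG$. Using $\|G\|^2<1/U$, we get
$$
[s_1]_4\le\|v_1\|_2\|G\|_4\le(2c_0U)^{1/2}I^{3/4},\qquad [s_2]_2\le2U^{1/2}I . \tag{16}
$$

Let $\Lambda_+=\int_k\ln(1+|s|/|\omega_n|)$, so that $\Lambda\le\Lambda_+$. For $z_1,z_2\ge0$ we have $\ln(1+z_1+z_2)\le z_1+\frac43z_2^{3/4}$. Hölder's inequality then gives
$$
\Lambda_+\le[s_1]_4\,[1/\omega_n]_{4/3}+\tfrac43[s_2]_2^{3/4}\Big(\int_k|\omega_n|^{-6/5}\Big)^{5/8}\le C_T\big(U^{1/2}+U^{3/8}\big)I^{3/4}.
$$
Both frequency sums converge, and $C_T$ does not depend on $U$ or $L$. Thus
$$
E\ge\tfrac12I-C_T\big(U^{1/2}+U^{3/8}\big)I^{3/4}. \tag{17}
$$
This bounds $E$ from below. If $E\le E_0$, it also bounds $I$, and hence $\Lambda_+$, from above.

The single term $p=0$ gives $(T/N)X(0)f(X(0))\le I$. Since $f(x)\to\infty$ as $x\to1$, the first bound in (15) follows from (5).

For any one mode $k_0$,
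$$
-E_0\le J-E=\Lambda\le\frac TN\ln|1+\bar s/a|(k_0)+\Lambda_+ .
$$
This gives the second bound.

Finally, (16) bounds $[s]_\infty$. The identity $\Gamma-G_0=-\bar s/\big(a(a+\bar s)\big)$ then gives the third bound. ∎

### C. One step of the iteration

Fix $G^{(0)}\in\mathcal D_\sigma$ and apply Lemma 2 with $E_0=E(G^{(0)})$. Let $\mathcal K$ be the convex hull of $G^{(0)}$ and the set
$$
\{G\in\mathcal G:\ |G-G_0|\le C_1/\omega_n^2\}.
$$
It is compact in $\mathcal G$. Hence $\|G\|_\infty\le A$ on $\mathcal K$ for some $A$, and $\mathcal K$ has a finite diameter $D$ in the norm $\|\cdot\|$. Define
$$
\mathcal S=\{G\in\mathcal K\cap\mathcal D_\sigma:\ E(G)\le E_0\}.
$$
The bounds (15) pass to limits, so $\mathcal S$ is compact. They also show that $\Gamma(\mathcal S)\subset\mathcal K$ and that $|\Gamma|^2\le B:=(b\pi T)^{-2}$ on $\mathcal S$.

**Lemma 3.** *For each $c>0$ there is $\alpha_0>0$ with the following property. If $G\in\mathcal S$ and $\alpha\le\alpha_0$, then $G'=G-\alpha r(G)$ lies in $\mathcal S$ and $E(G')\le E(G)-c\|\Delta s\|^2$.*

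*Proof.* By convexity $G'\in\mathcal K$, and $\|\Delta G\|\le\alpha D$. For $\alpha$ small, uniformly in $G$, we have $U\|G'\|^2\le1-\delta/2$. Lemma 1 then applies with $M=3U^2A^2f'(1-\delta/2)$.

Decreasing $\alpha_0$ if necessary, we obtain
$$
[\Delta s]_\infty\le(N/T)^{1/2}M\alpha D\le\tfrac12b\pi T .
$$
So $|\Delta s|\le\frac12|a+\bar s|$ at every $k$, and $G'\in\mathcal D_\sigma$.

For $|z|\le1/2$ one has $\ln|1+z|\ge\mathrm{Re}\,z-|z|^2$. Taking $z=\overline{\Delta s}\,\Gamma(G)$ gives
$$
\Lambda(G')-\Lambda(G)\ge\langle\Delta s,\Gamma(G)\rangle-B\|\Delta s\|^2 .
$$
Combine this with (13) and the identity $G'-\Gamma(G)=-\frac{1-\alpha}{\alpha}\Delta G$. The result is
$$
E(G')-E(G)\le-\frac{1-\alpha}\alpha\langle\Delta s,\Delta G\rangle+B\|\Delta s\|^2\le-\Big(\frac{1-\alpha}{\alpha M}-B\Big)\|\Delta s\|^2 .
$$
The bracket is at least $c$ once $\alpha\le\big(1+M(B+c)\big)^{-1}$. ∎

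### D. Convergence

We use the Łojasiewicz inequality [18]: if $e$ is real analytic near $0\in\mathbb R^m$, there are $\theta\in[\frac12,1)$ and $C$ such that $|e(\xi)-e(0)|^\theta\le C|\nabla e(\xi)|$ near $0$. The next lemma transfers it to $E$ by Simon's finite-dimensional reduction [19].

**Lemma 4.** *Let $G_*\in\mathcal D$ be a solution. There are $\theta\in[\frac12,1)$ and $C$ such that*
$$
|E(G)-E(G_*)|^\theta\le C\|r(G)\|
$$
*in a $\mathcal G$-neighbourhood of $G_*$.*

*Proof.* On a small ball about $G_*$, the operator $K''$ is bounded and $|\Gamma|\le C/|\omega_n|$. By (14), $r$ is Lipschitz there in the norm $\|\cdot\|$.

Let $P$ project on the frequencies $|\omega_n|\le\omega_c$, and let $P^\perp=1-P$. For large $\omega_c$, Eq. (14) shows that $P^\perp\Gamma'$ has norm at most $1/2$ throughout the ball. This holds for $[\,\cdot\,]_2$ directly, and for $[\,\cdot\,]_1$ by the Cauchy–Schwarz inequality.

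The analytic implicit function theorem now gives an analytic family
$$
G(\xi)=G_*+\xi+w(\xi),\qquad Pw=0,\quad w(0)=0,\qquad P^\perp r(G(\xi))=0 ,
$$
for small $\xi$ in the finite-dimensional range of $P$. Put $e(\xi)=E(G(\xi))$. By (14), $|\nabla e(\xi)|\le C\|r(G(\xi))\|$. Hence the claim holds at the points $G(\xi)$.

For general $G$ near $G_*$, let $\tilde G=G(\xi)$ with $\xi=P(G-G_*)$, and let $u=G-\tilde G$. Then $Pu=0$ and
$$
P^\perp r(G)=u-P^\perp\big(\Gamma(G)-\Gamma(\tilde G)\big),
$$
so $\|u\|\le2\|r(G)\|$. It follows that $\|r\|\le C\|r(G)\|$ along the whole segment from $\tilde G$ to $G$. By (14), $|E(G)-E(\tilde G)|\le C\|r(G)\|^2$. Since $2\theta\ge1$, the claim for $\tilde G$ implies the claim for $G$. ∎

*Proof of Theorem 1.* Fix $c>0$. For $\alpha\le\alpha_0$, Lemma 3 keeps the iterates in $\mathcal S$ and gives (11). Under the halving rule, accepted points also remain in $\mathcal S$, and Lemma 3 shows that halving stops once $\alpha\le\alpha_0$. This proves 1 and 2. Discarding finitely many steps, we may take $\alpha$ constant.

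Write $r_j=r(G^{(j)})$ and $\Delta s_j=s^{(j+1)}-s^{(j)}$. From (10),
$$
r_{j+1}=(1-\alpha)r_j-\big(\Gamma(G^{(j+1)})-\Gamma(G^{(j)})\big).
$$
The last bracket is bounded pointwise by $B|\Delta s_j|$. Convexity of the squared norm gives
$$
\|r_{j+1}\|^2\le(1-\alpha)\|r_j\|^2+\alpha^{-1}B^2\|\Delta s_j\|^2 .
$$
Set $\kappa=c\alpha/B^2$ and $\ell_j=E(G^{(j)})+\kappa\|r_j\|^2$. Together with (11), this yields
$$
\ell_j-\ell_{j+1}\ge\kappa\alpha\|r_j\|^2 . \tag{18}
$$
Since $\ell_j$ is bounded below, $r_j\to0$. By compactness, a subsequence converges to some $G_*\in\mathcal S$ with $r(G_*)=0$. Moreover $\ell_j$ decreases to $E_*=E(G_*)$.

The last step follows the usual argument [20]. If some $r_j$ vanishes, the sequence is constant from then on. Otherwise $\ell_j>E_*$ for all $j$.

On the compact set $\mathcal S$, the topologies of $[\,\cdot\,]_1$ and $\|\cdot\|$ agree. By Lemma 4 there is therefore $\eta>0$ such that
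$$
(\ell_j-E_*)^\theta\le C\|r_j\|\qquad\text{whenever }\|G^{(j)}-G_*\|<\eta .
$$
For such $j$, concavity of $z^{1-\theta}$ and (18) give
$$
(\ell_j-E_*)^{1-\theta}-(\ell_{j+1}-E_*)^{1-\theta}\ge(1-\theta)\frac{\ell_j-\ell_{j+1}}{(\ell_j-E_*)^\theta}\ge c'\,\|G^{(j+1)}-G^{(j)}\|,
$$
with a constant $c'>0$.

Choose $j_0$ in the subsequence so large that $\|G^{(j_0)}-G_*\|<\eta/2$ and $(\ell_{j_0}-E_*)^{1-\theta}<c'\eta/2$. Summing the last inequality shows, by induction, that all later iterates stay within $\eta$ of $G_*$ and that their path has finite length. The whole sequence therefore converges to $G_*$. ∎

### E. Minima and sectors

*Proof of Theorem 2.*

**The starting point (12).** This function lies in $\mathcal G$. The midpoint inequality for a convex function gives
$$
\|G^{(0)}\|^2\le2T\sum_{n\ge0}(\omega_n+U)^{-2}\le\frac1\pi\int_0^\infty\frac{d\omega}{(\omega+U)^2}=\frac1{\pi U},
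$$
so it is Stoner stable.

It has a Lorentzian spectral function $A_{\mathbf k}\ge0$. With $n_F$ the Fermi function and $\epsilon_m=2m\pi T$, its bubble, which is real, equals
$$
\chi(\mathbf q,i\epsilon_m)=\frac1N\sum_{\mathbf k}\iint d\omega\,d\omega'\,A_{\mathbf k+\mathbf q}(\omega)A_{\mathbf k}(\omega')\,\frac{\big(n_F(\omega')-n_F(\omega)\big)(\omega-\omega')}{(\omega-\omega')^2+\epsilon_m^2}.
$$
This is even in $m$ and nonincreasing in $|m|$. So is $V$, because $f$ is increasing. For $\omega_n>0$ it follows that
$$
\mathrm{Im}\,\Sigma(k)=\frac TN\sum_{\mathbf q,\;\omega_{n'}>0}\big[V(\mathbf q,i\omega_n-i\omega_{n'})-V(\mathbf q,i\omega_n+i\omega_{n'})\big]\,\mathrm{Im}\,G^{(0)}(\mathbf k-\mathbf q,i\omega_{n'})\le0 .
$$
Hence $\mathrm{Im}(a-\Sigma)\ge\omega_n$, and $G^{(0)}\in\mathcal D_+$.

**Every allowed sector is nonempty.** Define $s_*=2i\omega_n$ at the finitely many modes where $\sigma=-1$ and at their images under $\omega_n\to-\omega_n$. Put $s_*=0$ elsewhere. Then $s_*\in\mathcal H$, and $a+\bar s_*=\pm a$ has the sign pattern $\sigma$.

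Consider the open convex subset $\mathcal O=\{U\|G\|^2<1\}$ of $\mathcal H\cap L^4$. On $\mathcal O$ the series for $v$ converges in $L^2$. So $s:\mathcal O\to L^{4/3}$ is continuous and is the gradient of $K$.

Fejér approximation of $G-G_0$ shows that $\mathcal G$ is dense in $\mathcal H\cap L^4$. By Lemma 1, $K$ is therefore convex on $\mathcal O$. From (8),
$$
K\ge\frac{U^2}{16}\|G\|_4^4,\qquad K\ge\frac T{2N}\,\phi\big(U\|G\|^2\big).
$$
The sublevel sets of $K(G)-\langle s_*,G\rangle$ are thus closed, bounded and convex in the reflexive space $L^4$. This functional has a minimizer in $\mathcal O$, and there $s=s_*$.

By density and continuity, some Stoner-stable $G\in\mathcal G$ has $[s-s_*]_\infty<\pi T$. Since $|a+\bar s_*|\ge\pi T$, this $G$ belongs to $\mathcal D_\sigma$.

**The infima are attained.** Take a minimizing sequence in $\mathcal D_\sigma$, or in $\mathcal D$. By Theorem 1, each member can be replaced by a solution in the same sector with no larger $E$.

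These solutions satisfy $G=\Gamma(G)$ and the bounds (15), with common constants. They therefore lie in a compact subset of $\mathcal D$. Any limit point is a solution and attains the infimum. The second bound in (15) preserves the sign pattern in the limit. ∎

### F. Interpretation

Starting from (12), the iteration gives a paramagnetic, Stoner-stable solution at any $U$ and $T$. It has $G=G_0+O(\omega_n^{-2})$, and $\mathrm{Im}\,G<0$ on the whole Fermi surface for all $\omega_n>0$. No continuation in $\mu$, $U$ or $T$ is needed. In particular, a finite-grid instability at half filling cannot mean that paramagnetic Stoner-stable solutions have ceased to exist.

The minimum principle selects the expected solution at weak coupling. Fix $L$ and $T$ and let $U\to0$. Then $G_0\in\mathcal D_+$ and $E(G_0)\to0$. By (16) and (17), any solution that minimizes $E$ over $\mathcal D$ or $\mathcal D_+$ has $[s]_4\to0$, so it tends to $G_0$. Near $G_0$ the map $\Gamma$ is a contraction, since $M=O(U^2)$. The minimizer is therefore unique for small $U$, and it is the perturbative solution.

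Theorem 2 also shows that convergence and Stoner stability do not certify a calculation. For every $U>0$ there are infinitely many Stoner-stable solutions with a wrong sign on the Fermi surface. An iteration that starts in a wrong sector, with small mixing, converges to one of them. The sign pattern can be checked directly on the Matsubara axis.

The proofs of Theorem 1 and of the global minimum use only inversion symmetry and $\varepsilon_{\mathbf k+\mathbf Q}=-\varepsilon_{\mathbf k}$. With the sector labels dropped, they apply unchanged to the half-filled hypercubic lattice in any dimension.

## IV. Conclusions

At half filling, the self-consistent FLEX calculation on the Matsubara axis is a descent of the Luttinger–Ward grand potential. On every even lattice, and at every coupling and positive temperature, the equations have solutions, the grand potential has a true minimum, and suitably damped iteration converges. Solutions occur in infinitely many sign sectors, and an explicit starting point selects the only sector compatible with causality.

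The result has limits:

- It needs particle-hole symmetry, which must be maintained during the iteration. It does not reach the density $0.40$ of Ref. [3], where $v$ in Eq. (6) need not be nonnegative.
- The constants $\delta$ and $\alpha_0$ depend on $L$. We make no claim about the thermodynamic limit or about the errors from a frequency cutoff.
- We have not proved uniqueness within $\mathcal D_+$ beyond the weak-coupling statement on minimizers, nor that the solution has a nonnegative spectral function on the real axis.

## References

[1] N. E. Bickers, D. J. Scalapino and S. R. White, Phys. Rev. Lett. **62**, 961 (1989); N. E. Bickers and D. J. Scalapino, Ann. Phys. (N.Y.) **193**, 206 (1989).

[2] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960); G. Baym, Phys. Rev. **127**, 1391 (1962).

[3] J. J. Rodríguez-Núñez and S. Schafroth, *Self-consistent calculation of particle-hole diagrams on the Matsubara frequency: FLEX approximation*, arXiv preprint (July 1997).

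[4] J. J. Deisz, D. W. Hess and J. W. Serene, Phys. Rev. Lett. **76**, 1312 (1996).

[5] N. Witt et al., arXiv:2012.04562.

[6] S. Iskakov and E. Gull, arXiv:2110.06857.

[7] N. Perruchoud, M. Środa and P. Werner, arXiv:2611.41648.

[8] E. Kozik, M. Ferrero and A. Georges, Phys. Rev. Lett. **114**, 156402 (2015).

[9] H. Eßl et al., arXiv:2606.04936; M. Gievers et al., arXiv:2609.11405.

[10] F. Tandetzky, J. K. Dewhurst, S. Sharma and E. K. U. Gross, arXiv:1205.4274.

[11] E. Cancès, D. Gontier and G. Stoltz, Rev. Math. Phys. **28**, 1650008 (2016).

[12] E. Cancès, A. Kirsch and S. Perrin-Roussel, arXiv:2406.03384; see also arXiv:2505.21287.

[13] E. Cancès and C. Le Bris, Int. J. Quantum Chem. **79**, 82 (2000).

[14] A. Levitt, ESAIM: Math. Model. Numer. Anal. **46**, 1321 (2012).

[15] M. Potthoff, Eur. Phys. J. B **32**, 429 (2003).

[16] L. Lin and M. Lindsey, Proc. Natl. Acad. Sci. USA **115**, 2282 (2018).

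[17] E. A. Yuzbashyan and B. L. Altshuler, Phys. Rev. B **106**, 014512 (2022); E. A. Yuzbashyan, M. K.-H. Kiessling and B. L. Altshuler, Phys. Rev. B **106**, 064502 (2022).

[18] S. Łojasiewicz, *Ensembles semi-analytiques* (IHES, 1965).

[19] L. Simon, Ann. of Math. **118**, 525 (1983).

[20] P.-A. Absil, R. Mahony and B. Andrews, SIAM J. Optim. **16**, 531 (2005).
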